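\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\1}{\mathbf{1}}

\title{Precompactness for Adjoint Restriction to Reflected Paraboloids in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the scale-invariant $L^p\to L^q$ adjoint restriction inequalities for the union of the paraboloids $\tau=\pm|\xi|^2$ in $\R^{1+d}$. For every $d$ and every $p$ in the interior of the range of boundedness, we prove that extremizers exist and that normalized extremizing sequences are precompact modulo symmetries. Tautges had proved existence for $p=2$, and precompactness for $p=2$ and $d\le2$. Our proof also applies to finite unions of paraboloids $\tau=|\xi|^2/m$.
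\end{abstract}

\section{Introduction}

Let $d\ge1$, $1\le p<\frac{2(d+1)}d$, and $q=\frac{d+2}dp'$, so that $q>\max\{p,p'\}\ge2$. The extension operators of the paraboloid and of its reflection are
\[
\E f(t,x)=\int_{\R^d} e^{i(t|\xi|^2+x\cdot\xi)}f(\xi)\,d\xi,\qquad \E_-g(t,x)=\E g(-t,x).
\]
We write $\E_\pm(f,g)=\E f+\E_-g$ and
\[
A_p=\sup_{\|f\|_p=1}\|\E f\|_q,\qquad
A_p^\pm=\sup_{\|f\|_p^p+\|g\|_p^p=1}\|\E_\pm(f,g)\|_q .
\]
The exponent $p$ is \emph{valid} if $A_p<\infty$, and \emph{interior} if $1<p<p_0$ for some valid $p_0$.

By \cite{Fefferman,Zygmund} and \cite{Tao,TVV}, an exponent $p>1$ is interior whenever $q>\frac{2(d+3)}{d+1}$. This covers $1<p\le2$ in every dimension, and the whole range when $d=1$. A recent manuscript of OpenAI on local smoothing obtains the $L^s\to L^s$ extension estimate for the truncated paraboloid for all $s>\frac{2(d+1)}d$; see \cite[Section 1.1]{Wang1} and \cite{Wang2}. After interpolation with \cite{Tao} and the bilinear-to-linear argument of \cite{TVV}, that estimate makes every $1<p<\frac{2(d+1)}d$ interior. Our proofs do not depend on it.

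For the single paraboloid and $p=2$, extremizers exist in every dimension (\cite{Shao}), and they are Gaussians when $d\le2$ (\cite{Foschi,HZ}). Gaussians are not extremal for $p\notin\{1,2\}$ (\cite{CQ}). Stovall \cite[Theorem 1.1]{Stovall} proved that, for every interior $p$, extremizers for $\E$ exist and normalized extremizing sequences are precompact modulo symmetries.

A second sheet creates a new way to lose compactness: two bubbles may occupy the same region of spacetime while their relative phase oscillates faster and faster. On the sphere this is antipodal concentration (\cite{CS,FLS,FS}), and it is excluded by a strict inequality between operator norms. For two translated paraboloids there are no extremizers at all (\cite{Tautges1}).

The work closest to ours is that of Tautges \cite{Tautges2} on $\E_\pm$. With
\[
c_q=\Big(\frac1{2\pi}\int_0^{2\pi}|\cos\theta|^q\,d\theta\Big)^{1/q}
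=\bigg(\frac{\Gamma(\frac{q+1}2)}{\sqrt\pi\,\Gamma(\frac{q+2}2)}\bigg)^{1/q},
\]
he showed that
\begin{equation}\label{old}
2^{1/p'}c_qA_p\le A_p^\pm<2^{1/p'}A_p .
\end{equation}
For $p=2$ he proved that extremizers exist, and that extremizing sequences are precompact modulo symmetries if the first inequality in \eqref{old} is strict. He verified strictness for $d\in\{1,2\}$ by a numerical computation with Gaussians.

We prove the strict inequality, existence, and precompactness for all $d$ and all interior $p$. The argument needs no formula for the extremizers of $\E$.

\subsection*{Symmetries and Definitions}

It costs nothing to allow more sheets. Let $N\ge2$ and let $\m=(m_1,\dots,m_N)$ consist of distinct nonzero real numbers. Let $X$ be the space of tuples $\f=(f_1,\dots,f_N)$ in $L^p(\R^d)$, with $\|\f\|^p=\sum_j\|f_j\|_p^p$. Put
\[
\E_jf(t,x)=\E f(t/m_j,x),\qquad \E_\m\f=\sum_{j=1}^N\E_jf_j,\qquad \Lambda=\|\E_\m\|_{X\to L^q}.
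\]
For $\m=(1,-1)$ we recover $\E_\pm$ and $A_p^\pm$.

For $z=(t,x)$ let $(M_z\f)_j(\xi)=e^{i(t|\xi|^2/m_j+x\cdot\xi)}f_j(\xi)$. This translates each $\E_jf_j$ by $z$. The symmetry group $\mathbf S$ is generated by the $M_z$ and the dilations $\f\mapsto\lambda^{d/p}\f(\lambda\,\cdot)$.

The frequency translations $(G_v\f)_j=f_j(\cdot-m_jv)$, $v\in\R^d$, are not symmetries, because they give the sheets different phases. Indeed, set
\[
\gamma_v(t,x)=x\cdot v-t|v|^2,\qquad T_v\f=\sum_{j=1}^Ne^{im_j\gamma_v}\E_jf_j .
\]
A change of variables gives
\begin{equation}\label{boost}
(\E_\m G_v\f)(t,x-2tv)=T_v\f(t,x),\qquad\text{so}\qquad\|T_v\|_{X\to L^q}=\Lambda .
\end{equation}

Let $e(\theta)=(e^{im_1\theta},\dots,e^{im_N\theta})$, and let $H$ be the closure of $e(\R)$ in the torus $\T^N$. This is a compact group, with Haar probability measure $d\omega$, and it acts on $X$ by $\omega\f=(\omega_jf_j)_j$. Direct computation shows that, for $z=(t,x)$ and $z'=(t,x-2tv)$,
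\begin{equation}\label{commute}
(T_v\f)(\cdot+z)=T_v\big(e(\gamma_v(z))M_z\f\big),\qquad
M_{z'}G_v\f=G_v\big(e(\gamma_v(z))M_z\f\big).
\end{equation}

For the reflected pair we also use $\widetilde f(\xi)=\overline{f(-\xi)}$, which satisfies $\E_-\widetilde f=\overline{\E f}$. For $a,b\ge0$ let
\[
\Phi(a,b)=\Big(\frac1{2\pi}\int_0^{2\pi}|a+be^{i\theta}|^q\,d\theta\Big)^{1/q},
\]
and define
\[
\alpha_p=\max_{a^p+b^p=1}\Phi(a,b),\qquad
\beta_p=\max_{a^p+b^p=1}\min\Big\{a+b,\ \cos\big(\tfrac\pi{2q}\big)\sqrt{2(a^2+b^2)}\Big\}.
\]
The constant $\alpha_p$ is taken from the work of Flock and Stovall \cite{FS} on the sphere.

\subsection*{Results}

The first theorem improves both sides of \eqref{old}.

\begin{theorem}\label{bounds}
Let $d\ge1$ and let $p$ be interior. Then
\[
\max\{1,2^{1/p'}c_q\}\,A_p\le\alpha_pA_p<A_p^\pm\le\beta_pA_p<2^{1/p'}A_p .
\]
If $p\ge2$, then $\alpha_p=2^{1/p'}c_q$ and $\beta_p=2^{1/p'}\cos\frac\pi{2q}$.
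\end{theorem}

\begin{theorem}\label{compact}
Let $d\ge1$, let $p$ be interior, and let $\m$ be as above. Suppose that $\|\f_n\|=1$ and $\|\E_\m\f_n\|_q\to\Lambda$. Then there are $S_n\in\mathbf S$ such that a subsequence of $S_n\f_n$ converges in $X$ to an extremizer. In particular, this holds for $\E_\pm$.
\end{theorem}

At the Stein--Tomas exponent we obtain the following.

\begin{corollary}
Let $p=2$. For every $d\ge1$, normalized extremizing sequences for $\E_\pm$ are precompact modulo $\mathbf S$, and
\[
\sqrt2\,c_q<\frac{A_2^\pm}{A_2}\le\Big(1+\sin\frac\pi{d+2}\Big)^{1/2}.
\]
\end{corollary}

Both theorems fail at $p=1$. There $A_1^\pm=A_1=1$ and every nonzero pair of nonnegative functions is extremal. Our last result concerns the form of the extremizers.

\begin{theorem}\label{shape}
Let $(f,g)$ be an extremizer for $\E_\pm$.
\begin{enumerate}
\item If $p\ge2$ is interior, then $g=c\widetilde f$ for a constant $c$ with $|c|=1$. Thus $\E_\pm(f,g)$ is a constant multiple of a real-valued function.
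\item If $p=2$ and $d\in\{1,2\}$, then $|f|$ is not of the form $Ce^{-a|\xi-\eta|^2}$.
\end{enumerate}
\end{theorem}

The main new step is Proposition \ref{strict}. A bubble that escapes to infinite frequency contributes, in the limit, an average over relative phases. If that average reaches the operator norm, then every choice of phase gives an extremizer. Averaging over phases is also how \cite{Tautges2} obtains existence in the case of equality. We add that every frequency translate must then be extremal too. The Euler--Lagrange equations of this family produce a function whose Fourier transform is nonzero on the first sheet, but vanishes on each translate of the second sheet that is tangent to the first. Lemma \ref{tangent} shows that no such function exists.

We do not determine the value of $A_p^\pm$. By Theorem \ref{shape}, the Gaussians that give $A_2$ for $d\le2$ do not give $A_2^\pm$.

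From now on $p$ is interior, $p_0>p$ is valid, and $q_0=\frac{d+2}dp_0'$, so that $2<q_0<q$.

\section{Bounds on $A_p^\pm$}

For $\f\in X$ define
\[
U_\f(z,\omega)=\sum_j\omega_j\E_jf_j(z),\qquad
I(\f)=\int_{\R^{1+d}}\int_H|U_\f(z,\omega)|^q\,d\omega\,dz .
\]
We have $T_v(\omega\f)(z)=U_\f(z,e(\gamma_v(z))\omega)$. Fubini's theorem and the invariance of Haar measure therefore give
\begin{equation}\label{average}
I(\f)=\int_H\|T_v(\omega\f)\|_q^q\,d\omega\qquad\text{for every }v\in\R^d .
\end{equation}
The next lemma is a version of the two-scale limits in \cite{Allaire}, \cite{FLS}, and \cite[Lemma 2.1]{Tautges2}.

\begin{lemma}\label{limit}
For every $\f\in X$, $\|T_v\f\|_q^q\to I(\f)$ as $|v|\to\infty$.
\end{lemma}

\begin{proof}
The function $|U_\f|^q$ belongs to $L^1(\R^{1+d};C(\T^N))$. We show that every $\Psi$ in this space satisfies
\[
\int\Psi\big(z,e(\gamma_v(z))\big)\,dz\longrightarrow\int\!\!\int_H\Psi(z,\omega)\,d\omega\,dz .
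\]
Both sides are linear functionals of norm at most one. By density we may take $\Psi=a(z)\omega^\nu$ with $a\in L^1$ and $\nu\in\Z^N$. If $\nu\cdot\m=0$, both sides equal $\int a$. Otherwise $\omega^\nu$ is a nontrivial character of $H$, so the right side is zero. The left side is then $\int a\,e^{i(\nu\cdot\m)\gamma_v}$, which tends to zero by the Riemann--Lebesgue lemma.
\end{proof}

\begin{lemma}\label{tangent}
Let $F\in L^{q'}(\R^{1+d})$ and $\mu=m_2-m_1$. Suppose that
\[
\int Fe^{i\mu\gamma_v}\E_2\psi\,dz=0\qquad\text{for all }v\in\R^d\text{ and }\psi\in C_c^\infty(\R^d).
\]
Then $\int F\,\E_1\phi\,dz=0$ for all $\phi\in L^p$.
\end{lemma}

\begin{proof}
By density, assume that $\phi\in C_c^\infty$. With $\kappa=\mu m_1/m_2$, expanding the squares gives
\begin{equation}\label{envelope}
\frac{|\xi-\mu v|^2}{m_2}-\mu|v|^2=\frac{|\xi|^2}{m_1}-\kappa\Big|v+\frac\xi{m_1}\Big|^2 .
\end{equation}
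Let $0\le\chi\in C_c^\infty(\R^d)$ have integral one, and define $\psi_v$ by
\[
\psi_v(\xi-\mu v)=\phi(\xi)\chi(v+\xi/m_1).
\]
The norms $\|\psi_v\|_p$ are bounded, and $\psi_v=0$ for large $|v|$. By \eqref{envelope},
\[
(e^{i\mu\gamma_v}\E_2\psi_v)(t,x)=\int e^{i(t|\xi|^2/m_1+x\cdot\xi)}\phi(\xi)\,
e^{-i\kappa t|v+\xi/m_1|^2}\chi(v+\xi/m_1)\,d\xi .
\]
Integrating in $v$ and substituting $y=v+\xi/m_1$, we find
\[
\int(e^{i\mu\gamma_v}\E_2\psi_v)(t,x)\,dv=K_\chi(t)\,\E_1\phi(t,x),\qquad
K_\chi(t)=\int e^{-i\kappa t|y|^2}\chi(y)\,dy .
\]
Since $\iint|F||\E_2\psi_v|\,dz\,dv<\infty$, the hypothesis and Fubini's theorem give
\[
\int F(t,x)K_\chi(t)\E_1\phi(t,x)\,dt\,dx=0 .
\]
Now shrink the support of $\chi$ to the origin. Then $|K_\chi|\le1$ and $K_\chi\to1$ pointwise. As $F\E_1\phi\in L^1$, dominated convergence finishes the proof.
\end{proof}

We record the Euler--Lagrange equation. Suppose that $\|\g\|=1$ and $\|T_v\g\|_q=\Lambda$. By \eqref{boost}, $\g$ maximizes $\|T_v\cdot\|_q^q-\Lambda^q\|\cdot\|^q$. Vary its $j$th component in the directions $\psi$ and $i\psi$. Since $1<p,q<\infty$, we may differentiate, and we obtain
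\begin{equation}\label{EL}
\int|T_v\g|^{q-2}\,\overline{T_v\g}\;e^{im_j\gamma_v}\E_j\psi\,dz
=\Lambda^q\int|g_j|^{p-2}\overline{g_j}\,\psi\,d\xi\qquad(\psi\in L^p).
\end{equation}

\begin{proposition}\label{strict}
If $\|\f\|=1$, then $I(\f)<\Lambda^q$.
\end{proposition}

\begin{proof}
The integrand in \eqref{average} is continuous in $\omega$ and at most $\Lambda^q$. Hence, if the proposition fails, $\|T_v(\omega\f)\|_q=\Lambda$ for all $v\in\R^d$ and all $\omega\in H$. Relabel the sheets so that $f_1\ne0$, and put $W=|U_\f|^{q-2}\overline{U_\f}$. Equation \eqref{EL} for $\g=\omega\f$ reads
\begin{equation}\label{family}
\int W\big(z,e(\gamma_v(z))\omega\big)e^{im_j\gamma_v(z)}\E_j\psi(z)\,dz
=\Lambda^q\,\overline{\omega_j}\int|f_j|^{p-2}\overline{f_j}\,\psi\,d\xi .
\end{equation}
Define
\[
F(z)=\int_H\omega_1W(z,\omega)\,d\omega .
\]
Both $|W|$ and $|F|$ are bounded by $(\sum_j|\E_jf_j|)^{q-1}\in L^{q'}$. By the invariance of Haar measure,
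\[
\int_H\omega_1W(z,e(\theta)\omega)\,d\omega=e^{-im_1\theta}F(z)\qquad(\theta\in\R).
\]
Moreover $\int_H\omega_1\overline{\omega_j}\,d\omega=\delta_{1j}$, because the $m_j$ are distinct. Multiplying \eqref{family} by $\omega_1$ and integrating over $H$ therefore gives
\[
\int Fe^{i(m_j-m_1)\gamma_v}\E_j\psi\,dz=\delta_{1j}\,\Lambda^q\int|f_1|^{p-2}\overline{f_1}\,\psi\,d\xi
\]
for all $j$, $v$, and $\psi$. The case $j=2$ and Lemma \ref{tangent} show that $\int F\E_1f_1=0$. The case $j=1$ shows that $\int F\E_1f_1=\Lambda^q\|f_1\|_p^p>0$. This is a contradiction.
\end{proof}

For the upper bound we use that $\E f$ and $\E_-g$ have time frequencies of opposite signs. The relevant inequality is Kalaj's extension of an inequality of Verbitsky.

\begin{proposition}[{\cite[Theorem 2.3]{Kalaj}}]\label{riesz}
Let $2\le q<\infty$, and let $P_1,P_2$ be holomorphic polynomials that vanish at $0$. Then
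\[
\|P_1+\overline{P_2}\|_{L^q(\T)}\le\sqrt2\cos\big(\tfrac\pi{2q}\big)\big\|(|P_1|^2+|P_2|^2)^{1/2}\big\|_{L^q(\T)} .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{bounds}]
Take $\m=(1,-1)$, so that $H=\{(e^{i\theta},e^{-i\theta})\}$. By \cite[Theorem 1.1]{Stovall} there is an $f$ with $\|f\|_p=1$ and $\|\E f\|_q=A_p$. If $a^p+b^p=1$, then
\[
I(af,b\widetilde f)=\int\frac1{2\pi}\int_0^{2\pi}\big|ae^{i\theta}\E f+be^{-i\theta}\overline{\E f}\big|^q\,d\theta\,dz=\Phi(a,b)^qA_p^q .
\]
Choose $(a,b)$ with $\Phi(a,b)=\alpha_p$. Proposition \ref{strict} then gives $\alpha_pA_p<A_p^\pm$.

Next let $f,g\in C_c^\infty(\R^d\setminus\{0\})$ and fix $x$. In polar coordinates one sees that $u_1=\E f(\cdot,x)$ and $u_2=\E\widetilde g(\cdot,x)$ have Fourier transforms in $C_c^\infty(0,\infty)$. By Poisson summation, $\sum_{n\in\Z}u_j(t+nL)$ is a polynomial in $e^{2\pi it/L}$ without constant term. Its distance from $u_j$ in $L^q(-L/2,L/2)$ tends to zero as $L\to\infty$. So the inequality of Proposition \ref{riesz} holds for $u_1,u_2$ on $\R$. Integrating its $q$th power in $x$ and using the triangle inequality in $L^{q/2}$, we get
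\[
\|\E f+\E_-g\|_q\le\sqrt2\cos\big(\tfrac\pi{2q}\big)A_p\big(\|f\|_p^2+\|g\|_p^2\big)^{1/2}.
\]
By density this holds for all $f,g\in L^p$. The left side is also at most $A_p(\|f\|_p+\|g\|_p)$. Hence $A_p^\pm\le\beta_pA_p$.

It remains to compare the constants. Since $\Phi(1,0)=1$ and $\Phi(1,1)=2c_q$, we have $\alpha_p\ge\max\{1,2^{1/p'}c_q\}$. On the curve $a^p+b^p=1$ we have $a+b<2^{1/p'}$ unless $a=b$. At that point the second entry in the definition of $\beta_p$ equals $2^{1/p'}\cos\frac\pi{2q}$. Thus $\beta_p<2^{1/p'}$.

Finally, as in \cite[Lemma 6.1]{FLS}, write
\[
\Phi(a,b)^q=(a^2+b^2)^{q/2}\,\frac1{2\pi}\int_0^{2\pi}(1+s\cos\theta)^{q/2}\,d\theta,\qquad s=\frac{2ab}{a^2+b^2}.
\]
The integral is even and strictly convex in $s\in[-1,1]$. Therefore
\begin{equation}\label{Phi}
\Phi(a,b)\le c_q\sqrt{2(a^2+b^2)},\qquad\text{with equality if and only if }a=b .
\end{equation}
For $p\ge2$, the maximum of $\sqrt{2(a^2+b^2)}$ on the curve is $2^{1/p'}$, attained at $a=b$. This gives the stated values of $\alpha_p$ and $\beta_p$.
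\end{proof}

\section{Localization and orthogonality of bubbles}

When $p\ne2$, subtracting a weak limit can increase the $L^p$ norm, so the $L^2$ profile decomposition used in \cite{Tautges2} does not carry over directly. We follow the plan of \cite{Stovall} and localize first in frequency, then in spacetime. The starting point is the following refined extension estimate.

\begin{proposition}[{\cite[Lemma 2.2]{Stovall}}]\label{refined}
There are $C,c_0>0$ and $0<\vartheta<1$ such that every $f\in L^p$ satisfies
\[
\|\E f\|_q\le C\sup_Q\sup_{l\ge0}2^{-c_0l}\|f_{Q,l}\|_p^\vartheta\|f\|_p^{1-\vartheta}.
\]
Here $Q$ ranges over the dyadic cubes, and $f_{Q,l}$ is $f$ multiplied by the indicator function of $Q\cap\{|f|<2^l\|f\|_p|Q|^{-1/p}\}$.
\end{proposition}

\begin{lemma}\label{local}
If $f_n\rightharpoonup0$ in $L^p$, then $\E_jf_n\to0$ in $L^{q/2}(K)$ for each $j$ and each compact $K\subset\R^{1+d}$.
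\end{lemma}

\begin{proof}
It suffices to treat $\E$. We use the standard local smoothing argument. If $f$ is supported in a half-space $\{\pm\xi_k>R/\sqrt d\}$, substitute $\tau=|\xi|^2$ for $\xi_k$. Plancherel's theorem in all spacetime variables except $x_k$ gives
\[
\int|\E f|^2\,dt\prod_{l\ne k}dx_l=C\int\frac{|f(\xi)|^2}{|\xi_k|}\,d\xi\lesssim R^{-1}\|f\|_2^2 .
\]
These $2d$ half-spaces cover $\{|\xi|>R\}$. Hence the operator $f\mapsto\E(f\1_{|\xi|>R})$ has norm $O_K(R^{-1/2})$ from $L^2$ to $L^2(K)$. It is also bounded, uniformly in $R$, from $L^1$ and from $L^{p_0}$ to $L^2(K)$. By interpolation, its norm from $L^p$ to $L^2(K)$ tends to zero as $R\to\infty$.

For fixed $R$, the functions $\E(f_n\1_{|\xi|\le R})$ are uniformly bounded and tend to zero pointwise. Thus $\E f_n\to0$ in $L^2(K)$. Since $\E f_n$ is bounded in $L^q$, H\"older's inequality gives the claim.
\end{proof}

\begin{lemma}\label{balls}
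For $R,\varepsilon>0$ there is a $J\in\N$ with the following property. If $|f|\le R\1_{|\xi|\le R}$ and $1\le j\le N$, then there is a union $K$ of $J$ unit balls such that $\|\E_jf\|_{L^q(K^c)}\le\varepsilon$.
\end{lemma}

\begin{proof}
The function $u=\E_jf$ satisfies $\|u\|_{q_0}+\|\nabla u\|_\infty\le C_R$. So we can choose $\delta=\delta(R,\varepsilon)>0$ with
\[
\int_{|u|\le\delta}|u|^q\le\delta^{q-q_0}C_R^{q_0}\le\varepsilon^q .
\]
Each point of $\{|u|>\delta\}$ is the center of a ball of radius $\min\{\frac12,\frac\delta{2C_R}\}$ on which $|u|>\delta/2$. The $L^{q_0}$ bound therefore limits the size of any $1$-separated subset of $\{|u|>\delta\}$ in terms of $R$ and $\delta$. Take the unit balls centered at the points of a maximal such subset.
\end{proof}

Put $r=\max\{p,p'\}$, and recall that $r<q$. The next substitute for Bessel's inequality is a variant of \cite[Proposition 4.1(ii)]{Stovall}.

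\begin{lemma}\label{bessel}
Let $\|\h_n\|\le1$. Suppose that $M_{z_n^k}\h_n\rightharpoonup\bphi^k$ for $1\le k\le J$, and that $|z_n^k-z_n^l|\to\infty$ for $k\ne l$. Then $\sum_k\|\bphi^k\|^r\le1$.
\end{lemma}

\begin{proof}
Identify $X$ with $L^p(\Omega)$, where $\Omega=\{1,\dots,N\}\times\R^d$. Let $V$ be the span of the indicator functions of finitely many disjoint subsets of $\Omega$ of finite measure. On $V^J$ define
\[
L_n(\psi^1,\dots,\psi^J)=\sum_kM_{z_n^k}\psi^k .
\]
This operator has norm at most one from $\ell^1(L^1)$ to $L^1$, and from $\ell^1(L^\infty)$ to $L^\infty$.

If $E\subset\R^d$ has finite measure, then $\E_j\1_E$ is uniformly continuous and lies in $L^q$, so it vanishes at infinity. Hence the cross terms in $\|L_n\psi\|_2^2$ tend to zero. As $V$ is finite-dimensional, $L_n$ has norm at most $1+o(1)$ from $\ell^2(L^2)$ to $L^2$. By the Riesz--Thorin theorem for mixed norms (\cite{BP}), the same bound holds from $\ell^{r'}(L^{p'})$ to $L^{p'}$. Therefore
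\[
\Big|\sum_k\int_\Omega\bphi^k\psi^k\Big|=\lim_{n\to\infty}\Big|\int_\Omega\h_n\,L_n\psi\Big|
\le\Big(\sum_k\|\psi^k\|_{p'}^{r'}\Big)^{1/r'} .
\]
Any finite collection of integrable simple functions lies in some such $V$, so the lemma follows by duality.
\end{proof}

\section{Existence of Extremizers}

For $\h\in X$ and $R>0$, let $\h^R$ be the tuple with components $h_j^R=h_j\1_{\{|\xi|\le R,\ |h_j|\le R\}}$.

\begin{proof}[Proof of Theorem \ref{compact}]
We pass to subsequences without changing notation.

\medskip
\emph{Step 1: normalization.}
Along a subsequence there is an index $j$ for which $\|\E f_{n,j}\|_q$ is bounded below. By Proposition \ref{refined}, there are cubes $Q_n$ and a constant $C$ such that the $L^p$ norm of $f_{n,j}$ on $Q_n\cap\{|f_{n,j}|\le C|Q_n|^{-1/p}\}$ is bounded below. After dilating $\f_n$ we may assume that $Q_n$ has side length one. Write its center as $m_jv_n$ and put $\h_n=G_{-v_n}\f_n$. By \eqref{boost},
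\[
\|\h_n\|=1,\qquad\|T_{v_n}\h_n\|_q\to\Lambda,\qquad\liminf_n\|\h_n^{R_0}\|>0\quad\text{for some }R_0 .
\]

\emph{Step 2: frequency localization.}
We claim that, along a subsequence,
\begin{equation}\label{tight}
\lim_{R\to\infty}\limsup_{n\to\infty}\|\h_n-\h_n^R\|=0 .
\end{equation}
We may assume that $\rho(R)=\lim_n\|\h_n^R\|^p$ exists for each $R\in\N$. These numbers increase to some $\rho\in(0,1]$, and \eqref{tight} says that $\rho=1$. Choose $R_n\to\infty$ so slowly that $\mathbf a_n=\h_n^{R_n}$ satisfies $\|\mathbf a_n\|^p\to\rho$. With $\mathbf b_n=\h_n-\mathbf a_n$, we have
\begin{equation}\label{split}
\|\mathbf b_n\|^p\to1-\rho,\qquad\|\mathbf a_n-\h_n^R\|^p\to\rho-\rho(R).
\end{equation}

Since $\int_{|\xi|\le R_n}|b_{n,j}|\le R_n^{1-p}\to0$, we have $M_{z_n}\mathbf b_n\rightharpoonup0$ for every sequence $z_n$. By Lemma \ref{local},
\[
\delta_n:=\max_j\sup_z\|\E_jb_{n,j}\|_{L^{q/2}(B(z,1))}\longrightarrow0 .
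\]
Fix $R$ and $\varepsilon$, and apply Lemma \ref{balls} to $h_{n,k}^R$. Since $\|\E_kh_{n,k}^R\|_\infty\le C_R$, we obtain
\[
\|\E_kh_{n,k}^R\cdot\E_jb_{n,j}\|_{q/2}\le C_RJ\delta_n+C\varepsilon\qquad(1\le j,k\le N).
\]
Let $n\to\infty$, then $\varepsilon\to0$, and then $R\to\infty$. By \eqref{split}, it follows that $\|\E_ka_{n,k}\cdot\E_jb_{n,j}\|_{q/2}\to0$ for all $j,k$. Hence $\|T_{v_n}\mathbf a_n\cdot T_{v_n}\mathbf b_n\|_{q/2}\to0$.

The pointwise bound $|a+b|^q\le|a|^q+|b|^q+C|ab|(|a|+|b|)^{q-2}$ and H\"older's inequality now give
\[
\Lambda^q\le\limsup_n\big(\|T_{v_n}\mathbf a_n\|_q^q+\|T_{v_n}\mathbf b_n\|_q^q\big)
\le\Lambda^q\big(\rho^{q/p}+(1-\rho)^{q/p}\big).
\]
Because $q>p$ and $\rho>0$, this forces $\rho=1$.

\medskip
\emph{Step 3: one bubble has almost full norm.}
We claim that, for each $\varepsilon\in(0,1)$, every subsequence has a further subsequence along which $M_{z_n}\h_n\rightharpoonup\bphi$ for some points $z_n$ and some $\bphi$ with $\|\bphi\|^{q-r}\ge1-\varepsilon$.

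By \eqref{tight} and Lemma \ref{balls}, there are unions $K_n$ of a fixed number of unit balls such that
\[
\int_{K_n^c}|T_{v_n}\h_n|^q\le\varepsilon\Lambda^q\qquad\text{for large }n .
\]
Pass to a subsequence along which the distance between any two of the centers either stays bounded or tends to infinity. Group together the centers that stay at bounded distance. We obtain $J$, $L$, and points $z_n^k$ with
\[
K_n\subset\bigcup_{k=1}^JB(z_n^k,L),\qquad|z_n^k-z_n^l|\to\infty\quad(k\ne l).
\]
We may also assume that $M_{z_n^k}\h_n\rightharpoonup\bphi^k$ for each $k$.

By Lemma \ref{local}, $\E_jh_{n,j}(\cdot+z_n^k)\to\E_j\phi_j^k$ in measure on $B(0,L)$. The $q$th powers of these functions are uniformly integrable, by \eqref{tight} and the bound $\|\E_jh_{n,j}^R\|_\infty\le C_R$. So the convergence holds in $L^q(B(0,L))$. With $\omega_n^k=e(\gamma_{v_n}(z_n^k))$, the first identity in \eqref{commute} yields
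\[
\|T_{v_n}\h_n\|_{L^q(B(z_n^k,L))}\le\|T_{v_n}(\omega_n^k\bphi^k)\|_q+o(1)\le\Lambda\|\bphi^k\|+o(1).
\]
Sum the $q$th powers and apply Lemma \ref{bessel}. The result is
\[
1-\varepsilon\le\sum_k\|\bphi^k\|^q\le\max_k\|\bphi^k\|^{q-r},
\]
which proves the claim.

\medskip
\emph{Step 4: strong convergence.}
By Step 3, fix a subsequence and points $z_n$ such that $M_{z_n}\h_n\rightharpoonup\bphi$ and $\|\bphi\|^r>\frac12$. Suppose that $\|\bphi\|<1$. Step 3 then gives a further subsequence and points $y_n$ with $M_{y_n}\h_n\rightharpoonup\bphi'$ and $\|\bphi'\|>\|\bphi\|$. By Lemma \ref{bessel}, $y_n-z_n$ is bounded, so we may assume that it converges to some $y$. Then $\bphi'=M_y\bphi$, which contradicts $\|\bphi'\|>\|\bphi\|$. Hence $\|\bphi\|=1$. Since $X$ is uniformly convex, $M_{z_n}\h_n\to\bphi$ in norm.

\medskip
\emph{Step 5: the frequency translations are bounded.}
As $H$ is compact, we may assume that
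\[
\g_n:=e(\gamma_{v_n}(z_n))M_{z_n}\h_n\longrightarrow\g\quad\text{in }X,\qquad\|\g\|=1 .
\]
By \eqref{commute} and \eqref{boost}, $\|T_{v_n}\g\|_q\to\Lambda$. If $|v_n|\to\infty$ along a subsequence, then Lemma \ref{limit} gives $I(\g)=\Lambda^q$, contrary to Proposition \ref{strict}. So we may assume that $v_n\to v\in\R^d$.

Write $z_n=(t_n,x_n)$ and $z_n'=(t_n,x_n-2t_nv_n)$. The second identity in \eqref{commute} and the continuity of translation in $L^p$ give
\[
M_{z_n'}\f_n=G_{v_n}\g_n\longrightarrow G_v\g\quad\text{in }X .
\]
The limit is an extremizer because $\E_\m$ is continuous.
\end{proof}

\section{The form of the extremizers}

\begin{proof}[Proof of Theorem \ref{shape} part 1]
We use the classical device of averaging real parts over rotations. Normalize so that $\|f\|_p^p+\|g\|_p^p=1$, and put
\[
w=\E_\pm(f,g),\qquad h_\theta=e^{i\theta}f+e^{-i\theta}\widetilde g .
\]
Then $\Re(e^{i\theta}w)=\Re\,\E h_\theta=\frac12\E_\pm(h_\theta,\widetilde{h_\theta})$, so
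\[
\|\Re(e^{i\theta}w)\|_q\le2^{-1/p'}A_p^\pm\|h_\theta\|_p .
\]
Take the $L^q(d\theta/2\pi)$ norm of both sides. The left side becomes $c_q\|w\|_q=c_qA_p^\pm$. By Minkowski's integral inequality, \eqref{Phi}, and $p\ge2$,
\begin{align*}
2^{1/p'}c_q\le\big\|\,\|h_\theta\|_p\big\|_{L^q_\theta}
&\le\big\|\Phi(|f|,|\widetilde g|)\big\|_p\\
&\le c_q\Big\|\sqrt{2(|f|^2+|\widetilde g|^2)}\Big\|_p\le2^{1/p'}c_q .
\end{align*}
Equality therefore holds throughout. By \eqref{Phi}, $|f|=|\widetilde g|$ almost everywhere. Write $\widetilde g(\xi)=\zeta(\xi)f(\xi)$ with $|\zeta|=1$.

Since $q/p>1$, equality in Minkowski's inequality means that the functions
\[
\theta\mapsto|h_\theta(\xi)|^p=|f(\xi)|^p\,|e^{2i\theta}-\zeta(\xi)|^p
\]
are, for almost every $\xi$, multiples of a single function. Comparing their zeros shows that $\zeta$ is almost everywhere constant on $\{f\ne0\}$. Hence $g=\overline\zeta\,\widetilde f$ with $\zeta$ constant.
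\end{proof}

\begin{proof}[Proof of Theorem \ref{shape} part 2]
As in \cite{CQ}, we show that the Euler--Lagrange equation fails. Here $(d,q)$ is $(1,6)$ or $(2,4)$. Normalize $(f,g)$ as before, and suppose that $|f|=G$, where $G(\xi)=Ce^{-a|\xi-\eta|^2}$. By part 1, $|g|=\widetilde G$ and $G\ne0$.

Let $\sigma$ and $\sigma'$ be the lifts of Lebesgue measure to the two paraboloids. By Plancherel's theorem, $\|\E_\pm(f,g)\|_q^q$ is a constant multiple of $\|(f\sigma+g\sigma')^{*(q/2)}\|_2^2$. This does not decrease when $f$ and $g$ are replaced by their absolute values, so $(G,\widetilde G)$ is an extremizer. With $u=\E G$, equation \eqref{EL} becomes
\begin{equation}\label{gauss}
\int(u+\overline u)^{q-1}\E\psi\,dz=\Lambda^q\int G\psi\,d\xi .
\end{equation}
Let $0\le\psi\in C_c^\infty$ and expand the power. Each function $u^k\overline u^{\,q-1-k}\E\psi$ is integrable and is the Fourier transform of a finite positive measure. Its integral is therefore nonnegative. We keep only the term $k=0$.

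To compute it, put $n=q-1$. If $\xi_1+\dots+\xi_n=\xi$, then $\sum_l|\xi_l|^2=|\xi|^2/n+\sum_l|\xi_l-\xi/n|^2$. Polar coordinates in $\R^{d(n-1)}=\R^4$ show that $\sigma^{*n}$ has density $C_1(\tau-|\xi|^2/n)_+$; compare \cite{Foschi}. On the paraboloid, $G$ is a constant multiple of $e^{-a\tau+2a\eta\cdot\xi}$. So $(G\sigma)^{*n}$ has the continuous density
\[
D(\tau,\xi)=C_2\,e^{-a\tau+2a\eta\cdot\xi}\,(\tau-|\xi|^2/n)_+ .
\]
It follows that
\[
\int\overline u^{\,q-1}\E\psi\,dz=(2\pi)^{d+1}\int D(|\xi|^2,\xi)\psi(\xi)\,d\xi=C_3\int|\xi|^2G\psi\,d\xi
\]
with $C_3>0$. By \eqref{gauss}, $C_3\int|\xi|^2G\psi\le\Lambda^q\int G\psi$. This is false for any nonzero $\psi\ge0$ supported in $\{C_3|\xi|^2>\Lambda^q\}$.
\end{proof}

\end{document}
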